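\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Cyclic surfaces and rational cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14H50; Secondary 14B05, 14E20}

\keywords{free curve, nearly free curve, rational cuspidal curve, Jacobian module, cyclic covering}

\begin{abstract}
Dimca and Sticlaru showed that a rational cuspidal plane curve is free or nearly free if its degree is even, or if its cusps satisfy a monodromy condition. Zhang has recently removed these restrictions. Both proofs rest on a theorem of Walther about the Jacobian module. We give a short proof, valid in every degree, which uses only classical facts about projective surfaces.
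\end{abstract}

\maketitle

\section{Introduction}

Let $f \in S=\C[x,y,z]$ be an irreducible form of degree $d \geq 2$, let $C:f=0$ be the corresponding curve in $\PP^2$, and put $U=\PP^2\setminus C$. Write $I_f$ for the saturation of the ideal $J_f=(f_x,f_y,f_z)$. The quotient $N(f)=I_f/J_f$ is the Jacobian module, and we set
$$\nu(C)=\max_k \dim N(f)_k.$$
The curve is {\it free} exactly when $\nu(C)=0$, and it is called {\it nearly free} when $\nu(C)=1$, see \cite{DS}. It is {\it rational cuspidal} if it is rational and all its singularities are unibranch. In that case $C$ is homeomorphic to a sphere, so the Euler number of its complement is $\chi(U)=1$. The main result of A. Dimca and G. Sticlaru in \cite{DS} reads as follows.

\begin{thm} \label{thmDS}
A rational cuspidal curve of degree $d$ is free or nearly free in each of the following cases:
\begin{enumerate}
\item $d$ is even;
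\item $d$ is odd and no cusp has a local monodromy eigenvalue of order $d$.
\end{enumerate}
\end{thm}

They conjectured that the conclusion always holds, and obtained more cases in \cite{DS2}. The conjecture was proved by X. Zhang in \cite{Zh}.

These proofs all start from U. Walther's theorem \cite[Theorem 4.3]{Wa}, which bounds $N(f)$ in terms of the mixed Hodge structure of the Milnor fiber of $f$. (For a second proof of that theorem, due to M. Saito, see the reference in \cite[Introduction]{DS3}.) They also use the Lefschetz property of $N(f)$ from \cite{DP}. In addition, \cite{DS} needs the monodromy of a cusp and the comparison of local and global monodromies, while \cite{Zh} needs the pole order spectral sequence and Zariski's theorem on eigenvalues of prime power order.

In this note we prove Theorem \ref{thmDS} without any of these results. The assumptions (1) and (2) play no role, so we obtain the whole conjecture, see Theorem \ref{thmMain}. We work on a resolution $Y$ of the surface $t^d=f(x,y,z)$. Lemma \ref{lemE} gives a range of degrees in which $\dim N(f)_k$ is maximal. Proposition \ref{propH} bounds this dimension by $\chi(U)$ when two eigenspaces of holomorphic $1$-forms on $Y$ vanish. Proposition \ref{propP} shows that they do vanish somewhere in the range. Besides basic sheaf cohomology and topology, we use the following textbook facts, see \cite{BHPV}, \cite{Vo}.

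\begin{enumerate}
\item[(R)] A normal projective surface has a unique minimal resolution. Its fibers are connected, and the intersection matrix of its exceptional curves is negative definite.

\item[(H)] Smooth projective varieties have a functorial Hodge decomposition $H^k(Y,\C)=\bigoplus_{i+j=k}H^j(Y,\Omega^i_Y)$. Holomorphic $1$-forms on $Y$ are closed, and $H^1(Y,\OO_Y)$ is conjugate to $H^0(Y,\Omega^1_Y)$.

\item[(S)] By Stein factorization and L\"uroth's theorem, any nonconstant rational function on $\PP^2$ lies in $\C(s)$, where $s$ is the parameter of a pencil whose general member is reduced and irreducible. A rational function $\kappa$ on $\PP^2$ with $\dd\kappa\wedge \dd s=0$ then lies in $\C(s)$ as well.
\end{enumerate}

Several ideas come from earlier work. The plan of bounding $N(f)$ by an eigenspace and then using $\chi(U)=1$ is that of \cite{DS}. The use of the surface $Y$ goes back to Zariski \cite{Za}, and Lemma \ref{lemF} is a case of the standard description of forms on a cyclic covering, see \cite[\S 3]{EV}. Proposition \ref{propH} is a variant of Walther's inequality, whose proof also compares forms on a resolution with forms downstairs. Here ordinary forms on a compact surface replace the logarithmic forms and the mixed Hodge theory. Moving away from the middle degree is an idea of \cite{DS2}, and dividing the closed forms at the end of the range to get first integrals is an idea of \cite{Zh}. We replace the rest of Zhang's argument by unique factorization in a pencil, in the spirit of the Castelnuovo--de Franchis theorem.

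\section{The bundle of Jacobian relations}

Let $\E$ be the kernel of the map $(f_x,f_y,f_z):\OO^3\to\OO(d-1)$ on $\PP^2$. It is reflexive, hence a vector bundle, of rank two and with $c_1(\E)=1-d$. The sections of $\E(k)$ are the relations $af_x+bf_y+cf_z=0$ with $a,b,c\in S_k$. The image of our map is the sheaf associated to $J_f(d-1)$, and $H^1(\OO(k))=0$. Hence, as in \cite{Se},
$$H^1(\E(k))=N(f)_{k+d-1} \quad \text{for all } k.$$
Fix a nonzero relation $\rho_0$ of minimal degree $r$. Since $C$ is not a union of concurrent lines, we have $r\geq 1$. Put $m=\lfloor d/2\rfloor$. Part (ii) of the next lemma is known, see \cite[\S 2]{Zh}, and we recall its proof.

\begin{lem} \label{lemE}
\noindent (i) If $r>m$, then $h^1(\E(m-2))\geq 2$.

\noindent (ii) If $r\leq q\leq d-r$, then $h^1(\E(q-2))=\nu(C)$ and $H^0(\E(q-2))=S_{q-r-2}\,\rho_0$.
\end{lem}

\proof
(i) Let $Q\simeq\PP^1$ be a smooth conic. The rank two bundle $\E(m)|_Q$ has degree $2(2m+1-d)\geq 0$, so $h^0(\E(m)|_Q)\geq 2$. Since $H^0(\E(m))=0$, the space $H^0(\E(m)|_Q)$ injects into $H^1(\E(m-2))$.

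(ii) By the minimality of $r$, the zero scheme $Z$ of the section $\rho_0$ of $\E(r)$ is finite, possibly empty. So for every $q$ there is an exact sequence
$$0\to\OO(q-r-2)\xrightarrow{\ \rho_0\ }\E(q-2)\to\I_Z(q+r-d-1)\to 0,$$
which gives
$$h^1(\E(q-2))\leq h^1(\I_Z(q+r-d-1))\leq \deg Z.$$
If $q\geq r$, then $H^2(\OO(q-r-2))=0$ and the first inequality is an equality. If $q\leq d-r$, then $H^0(\OO(q+r-d-1))=0$. In this case the second inequality is an equality, and every section of $\E(q-2)$ is a multiple of $\rho_0$.
\endproof

\section{The cyclic surface and the Jacobian module}

The surface $t^d=f(x,y,z)$ in $\PP^3$ is singular only above the singular points of $C$, and hence it is normal. Let $Y$ be its minimal resolution and $\pi:Y\to\PP^2$ the projection. The group $G$ of $d$-th roots of unity acts by $t\mapsto\zeta t$, and this action lifts to $Y$. We say that a function, a form or a cohomology class has {\it weight} $q$ if each $\zeta\in G$ multiplies it by $\zeta^{-q}$. For instance $x/t$ has weight $1$. On cohomology groups, a subscript $q$ denotes the part of weight $q$.

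Let $\F_q$ be the direct summand of weight $q$ of $\pi_*\Omega^1_Y$. Then
$$W_q=H^0(\PP^2,\F_q)$$
is the space of holomorphic $1$-forms of weight $q$ on $Y$. To a triple $\rho=(a,b,c)$ we attach the form
$$\omega_\rho=\det\begin{pmatrix} x&y&z\\ a&b&c\\ \dd x&\dd y&\dd z\end{pmatrix}.$$

\begin{lem} \label{lemF}
For $0<q<d$, the rule $\omega_\rho/t^q\mapsto\rho$ defines an injection $\F_q\to\E(q-2)$ whose cokernel has finite support.
\end{lem}

\proof
We first work away from the singular points of $C$. A rational $1$-form of weight $q$ on $Y$ can be written uniquely as $\omega/t^q$, with $\omega$ a rational section of $\Omega^1_{\PP^2}(q)$. Over $U$, where $\pi$ is \'etale and $t\neq 0$, it is regular exactly when $\omega$ is. Near a smooth point of $C$, pass to an affine chart and take local coordinates $(u,v)$ with $u=f$. Then $(t,v)$ are coordinates on $Y$ and $u=t^d$. For $\omega=\alpha\,\dd u+\beta\,\dd v$ we get
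$$\omega/t^q=d\cdot\alpha\, t^{d-1-q}\,\dd t+\beta\, t^{-q}\,\dd v.$$
Since $0<q<d$, this form is regular exactly when $\alpha$ and $\beta/u$ are regular, that is, when $\omega$ is regular and pulls back to zero on $C$.

By the Euler sequence, the local sections of $\Omega^1_{\PP^2}(q)$ are the forms $\omega_\rho$, where $\rho=(a,b,c)$ is a local section of $\OO(q-2)^3$, determined modulo multiples of $(x,y,z)$. The form $\omega_\rho$ pulls back to zero on $C$ exactly when $\rho$ is tangent to the cone $f=0$, that is, when $f$ divides $af_x+bf_y+cf_z$. By Euler's formula, exactly one choice of $\rho$ then satisfies $af_x+bf_y+cf_z=0$.

Thus $\F_q\simeq\E(q-2)$ outside a finite set. As $\E$ is locally free, this map extends to $\PP^2$. The extension is injective because $\F_q$ is torsion free.
\endproof

\begin{prop} \label{propH}
If $0<q<d$ and $W_q=W_{d-q}=0$, then $h^1(\E(q-2))\leq\chi(U)$.
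\end{prop}

\proof
Let $E_i$ be the irreducible curves contracted by $\pi$, and let $K$ be the kernel of the restriction map
\begin{equation} \label{res}
H^2(Y,\C)\to\bigoplus_i H^2(E_i,\C).
\end{equation}
The Leray spectral sequence embeds $H^1(\F_q)$ in $H^1(Y,\Omega^1_Y)_q\subset H^2(Y,\C)_q$. A class in the image vanishes in $H^1(\pi^{-1}(V),\Omega^1_Y)$ for every affine open set $V\subset\PP^2$. It therefore pulls back to zero on the normalization of each $E_i$, and so it lies in $K_q$. By Lemma \ref{lemF}, $H^1(\F_q)$ maps onto $H^1(\E(q-2))$. Hence
$$h^1(\E(q-2))\leq\dim K_q.$$

The curve $D=\pi^{-1}(C)$ is connected. It consists of the $E_i$ and of one further component, which is $G$-stable and so contributes to $H^2(D,\C)$ only in weight $0$. The map \eqref{res} is onto, since the matrix $(E_i\cdot E_j)$ is invertible. Writing $b_j(\cdot)_q=\dim H^j(\cdot,\C)_q$, we get
$$\dim K_q=b_2(Y)_q-b_2(D)_q.$$

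Now $Y\setminus D\to U$ is an unramified $G$-covering. So $H^*_c(Y\setminus D,\C)_q$ is the compactly supported cohomology of a rank one local system on $U$, and its Euler characteristic is $\chi(U)$. The exact sequence of the pair $(Y,D)$ gives
$$\chi(U)=\sum_j(-1)^j\bigl(b_j(Y)_q-b_j(D)_q\bigr).$$
The groups $H^0(Y)$, $H^4(Y)$ and $H^0(D)$ have weight $0$. By (H) we have $H^1(Y,\C)_q=W_q\oplus\overline{W_{d-q}}=0$. Likewise $H^1(Y,\C)_{d-q}=0$, and so its Poincar\'e dual $H^3(Y,\C)_q$ vanishes. What remains is
$$\chi(U)=b_2(Y)_q-b_2(D)_q+b_1(D)_q\geq\dim K_q,$$
which proves the claim.
\endproof

\section{Holomorphic forms and pencils of curves}

\begin{prop} \label{propP}
If $r\leq m$, then $W_q=W_{d-q}=0$ for some integer $q\in[r,d-r]$.
\end{prop}

\proof
Suppose not. By Lemmas \ref{lemE} (ii) and \ref{lemF}, we have
\begin{equation} \label{forms}
W_q\subset S_{q-r-2}\cdot\omega_{\rho_0}/t^q \quad\text{for } r\leq q\leq d-r.
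\end{equation}
Thus $W_r=0$, which forces $W_{d-r}\neq 0$ and $\ell:=d-2r-2\geq 0$. So \eqref{forms} applies to $q=r+1$ and gives $W_{r+1}=0$, which forces $W_{d-r-1}\neq0$. Dividing a nonzero form in $W_{d-r}$ by one in $W_{d-r-1}$, we get a rational function of weight $1$,
$$w=\frac{A}{tB},\qquad A\in S_\ell,\quad B\in S_{\ell-1}.$$
Both forms are closed, so $\dd w\wedge\omega_{\rho_0}=0$.

The function $w^d$ on $\PP^2$ has a pole along $C$, since $\ell<d$. By (S) we can write
\begin{equation} \label{factor}
w^d=\frac{A^d}{fB^d}=P_0^{a_0}P_1^{a_1}\cdots P_k^{a_k},\qquad a_i\neq0,\quad \sum_i a_i=0,\quad k\geq 1,
\end{equation}
where the $P_i$ define distinct members of a pencil with irreducible general member. The $P_i$ are pairwise coprime. One of them, say $P_0$, is divisible by $f$, so their common degree is at least $d$. For $i\geq1$, unique factorization in \eqref{factor} shows that $P_i^{|a_i|}$ is a $d$-th power and divides $A^d$ or $B^d$. Hence $|a_i|\leq\ell$, and $P_i$ is an $e_i$-th power, where $e_i=d/\gcd(d,a_i)$.

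For $i\geq2$ the integers $e_1$ and $e_i$ are coprime, since otherwise every linear combination of $P_1$ and $P_i$ would factor. As $e_1$ divides $d$, and $d$ divides $a_ie_i$, it follows that $e_1$ divides $a_i$. Put $s=P_1/P_0$ and $c=d/e_1=\gcd(d,a_1)\leq\ell$. Then \eqref{factor} becomes
$$(w^c)^{e_1}=s^{a_1}\psi(s)^{e_1}\quad\text{with } \psi(s)\in\C(s).$$
So the field $\C(s,w^c)$ is contained in $\C(s^{1/e_1})$. By L\"uroth's theorem it equals $\C(\sigma)$ for some rational function $\sigma$ on $Y$.

Since $c\leq\ell$, the interval $[r,d-r]$ contains a multiple $q$ of $c$. The integer $d-q$ is another such multiple, so we may assume that $W_q$ contains a form $\eta\neq0$. By \eqref{forms}, $\eta$ is proportional to $\dd w$, and hence to $\dd s$. Write $\eta=\kappa\, w^q\,\dd s$. The function $\kappa$ has weight $0$, so it is a rational function on $\PP^2$. From $\dd\eta=0$ we get $\dd\kappa\wedge\dd s=0$, so $\kappa\in\C(s)$ by (S). Therefore $\eta$ is the pull-back under $\sigma$ of a nonzero rational $1$-form on $\PP^1$. That form has a pole at some point $p$, and then $\eta$ has a pole along the curve $\sigma=p$. This is a contradiction, since $\eta$ is holomorphic.
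\endproof

\section{Rational cuspidal curves}

The following statement contains Theorem \ref{thmDS}. In this generality it was first proved in \cite{Zh}.

\begin{thm} \label{thmMain}
Every rational cuspidal plane curve is free or nearly free.
\end{thm}

\proof
A line has $N(f)=0$, so let $d\geq2$. Recall that $\chi(U)=1$.

Suppose that $r>m$. Then $\E(m-2)$ and $\E(d-m-2)$ have no nonzero sections, so $W_m=W_{d-m}=0$ by Lemma \ref{lemF}. Proposition \ref{propH} gives $h^1(\E(m-2))\leq1$, contradicting Lemma \ref{lemE} (i).

Hence $r\leq m$, and we can choose $q$ as in Proposition \ref{propP}. Lemma \ref{lemE} (ii) and Proposition \ref{propH} now give $\nu(C)=h^1(\E(q-2))\leq1$.
\endproof

\begin{rk}
For Theorem \ref{thmDS} alone, Section 4 can be replaced by the vanishing argument of \cite{DS}. By Libgober's theorem \cite{Li}, the characteristic polynomial of the monodromy on $H^1(F,\C)$, where $F=\{f=1\}\simeq Y\setminus D$, divides the product of the local characteristic polynomials $\Delta_p$ of the cusps. No $\Delta_p$ vanishes at $\exp(\pm2\pi i m/d)$. For $d$ odd this follows from assumption (2). For $d$ even, $\Delta_p(-1)$ is odd, because the Alexander polynomial of a knot satisfies $\Delta_p(1)=\pm1$. Since $H^1(Y,\C)$ injects into $H^1(F,\C)$, we get $W_m=W_{d-m}=0$, and one can take $q=m$.
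\end{rk}

\begin{rk}
Sections 2--4 apply to any irreducible curve, and they give $\nu(C)\leq\chi(U)$ when $r\leq m$. When $r>m$ they give $h^1(\E(m-2))\leq\chi(U)$, and the left side equals $\nu(C)$ by \cite[Corollary 4.3]{DP}. With this one extra reference we thus recover Zhang's inequality $\nu(C)\leq\chi(U)$ for all irreducible curves, see \cite{Zh}.
\end{rk}

\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact Complex Surfaces}, second edition, Springer, 2004.

\bibitem{DP} A. Dimca, D. Popescu, Hilbert series and Lefschetz properties of dimension one almost complete intersections, Comm. Algebra 44 (2016), 4467--4482.

\bibitem{DS} A. Dimca, G. Sticlaru, Nearly free divisors and rational cuspidal curves, arXiv:1505.00666. See also: Free and nearly free curves vs. rational cuspidal plane curves, Publ. Res. Inst. Math. Sci. 54 (2018), 163--179.

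\bibitem{DS2} A. Dimca, G. Sticlaru, On the freeness of rational cuspidal plane curves, arXiv:1802.06688.

\bibitem{DS3} A. Dimca, G. Sticlaru, Line and rational curve arrangements, and Walther's inequality, arXiv:1803.05386.

\bibitem{EV} H. Esnault, E. Viehweg, {\it Lectures on Vanishing Theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{Li} A. Libgober, Alexander polynomial of plane algebraic curves and cyclic multiple planes, Duke Math. J. 49 (1982), 833--851.

\bibitem{Se} E. Sernesi, The local cohomology of the Jacobian ring, Doc. Math. 19 (2014), 541--565.

\bibitem{Vo} C. Voisin, {\it Hodge Theory and Complex Algebraic Geometry I}, Cambridge Univ. Press, 2002.

\bibitem{Wa} U. Walther, The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$, Invent. Math. 207 (2017), 1239--1287.

\bibitem{Za} O. Zariski, On the irregularity of cyclic multiple planes, Ann. of Math. 32 (1931), 485--511.

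\bibitem{Zh} X. Zhang, On free and nearly free conjecture of rational unibranched projective plane curves, arXiv:2609.24810.

\end{thebibliography}

\end{document}
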